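\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\p{{\mathfrak p}}
\def\q{{\mathfrak q}}
\def\ord{{\rm ord}}
\def\La{L_n^{(\alpha)}(x)}
\def\cA{{\mathcal A}}
\def\cE{{\mathcal E}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cT{{\mathcal T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title[Laguerre Polynomials with Parameter of Large Height]
{On the Galois Group of Generalized Laguerre Polynomials with Parameter of Large Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Combining Laguerre's differential equation with the product formula, we
study the Galois group of the Generalized Laguerre Polynomial $\La$
uniformly in $\alpha$. For each number field $K$ we find $c>0$ such
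that, for all large $n$ and all $\alpha\in K-\{-1,\ldots,-n\}$ of height
at most $n^{cn}$, the Galois group of $\La$ over $K$ is $A_n$ or $S_n$.
Filaseta--Lam and Hajir had proved this for a fixed rational $\alpha$.
We also show that all but $O(X^\varepsilon)$ parameters of height at most
$X$ give $A_n$ or $S_n$ in every degree $n\geq5$ at once, and that the
$abc$ conjecture leaves only finitely many exceptions over $\Q$.
\end{abstract}

\maketitle

\section{Introduction}

The Galois groups in a family of polynomials indexed by a degree $n$ and
a parameter $\alpha$ are usually computed with one of the two held fixed.
Newton Polygons are the main tool when $\alpha$ is fixed, and Faltings'
theorem when $n$ is. Either way, the finite set of exceptions depends on
the fixed quantity. Our goal is to let $n$ and $\alpha$ vary together for
the Generalized Laguerre Polynomials
$$\La=\sum_{j=0}^n\binom{n+\alpha}{n-j}\frac{(-x)^j}{j!}.$$
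Schur \cite{sch1}, \cite{sch2} found their Galois groups for
$\alpha=0,1,-1-n$, and showed that the monic polynomial $(-1)^nn!\La$ has
discriminant
$$\Delta_n^{(\alpha)}=\prod_{j=2}^n j^j(\alpha+j)^{j-1}.$$
There is a general theorem in each of the two directions.

\medskip\noindent{\bf Theorem.} (Filaseta--Lam \cite{fl}, Hajir
\cite{hajir}) {\em Fix $\alpha\in\Q-\Z_{<0}$. Once $n$ is large in terms
of $\alpha$, the polynomial $\La$ is irreducible over $\Q$ and its Galois
group contains $A_n$.}

\medskip\noindent{\bf Theorem.} (Hajir--Wong \cite[Theorem 1]{hw}) {\em
Fix $n\geq5$ and a number field $K$. The Galois group of $\La$ over $K$
contains $A_n$ for every $\alpha\in K$ outside a finite set.}

\medskip
Much later work concerns explicit ranges of $\alpha$. Most recently,
irreducibility has been decided in all degrees for the integers
$0\leq\alpha\leq1000$ by Das, Dutta, Laishram and Nair \cite{ddln}, and
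for half-integers of the same size by Das and Nair \cite{dn}. When
$\alpha$ grows with $n$, irreducibility has been proved along special
sequences. These include $\alpha=-1-2n$ (Filaseta--Trifonov \cite{ft}),
$\alpha=n$ for large $n$ (Filaseta--Kidd--Trifonov \cite{fkt}, completed
by Banerjee; see \cite[\S1]{ddln}), and $\alpha=-1-n-r$ for integers
$r\geq0$ up to about $\log n$ (Jindal--Laishram--Sarma \cite{jls}). For
integers $\alpha\geq0$, Hajir \cite{hajir} obtains the Galois group for
$n\geq\max(48-\alpha,8+5\alpha/3)$, assuming irreducibility. Finally,
Bary-Soroker and Ben-Porath \cite{bb} show that all but $o(X)$ of the
positive integers $\alpha\leq X$ give the group $S_n$ throughout a range
of degrees reaching $X^{o(1)}$.

Let $H(\alpha)$ be the absolute Weil height and $h(\alpha)=\log
H(\alpha)$, so that $H(a/b)=\max(|a|,|b|)$ for a reduced fraction. Our
main result allows any algebraic parameter, of height more than
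exponential in $n$.

\begin{theorem}\label{mt}
For every number field $K$ there are effectively computable constants
$c>0$ and $n_0$ with the following property. Suppose that $n\geq n_0$,
that $\alpha\in K-\{-1,\ldots,-n\}$, and that
$$H(\alpha)\leq n^{cn}.$$
Then $\La$ is irreducible over $K$, and its Galois group over $K$ is
$A_n$ or $S_n$ according as $\Delta_n^{(\alpha)}$ is or is not a square
in $K$.
\end{theorem}

Call a pair $(n,\alpha)$ {\em exceptional} if $n\geq5$, $\alpha\in
K-\{-1,\ldots,-n\}$, and the Galois group of $\La$ over $K$ does not
contain $A_n$. One expects only finitely many exceptional pairs. In this
direction we prove the following.

\begin{theorem}\label{mt2}
{\rm (a)} Let $K$ be a number field and $\varepsilon>0$. The number of
$\alpha\in K$ with $H(\alpha)\leq X$ which belong to some exceptional
pair is $O_{K,\varepsilon}(X^\varepsilon)$.

{\rm (b)} If the $abc$ conjecture holds, then for $K=\Q$ there are only
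finitely many exceptional pairs.
\end{theorem}

\noindent{\bf Remarks.} 1. If $H(\alpha)\leq H$ and $H\geq16$, Theorem
\ref{mt} applies to every $n\geq C_K\log H/\log\log H$. By Theorem
\ref{mt2}(a), the threshold $n\geq5$ suffices for almost every $\alpha$.

\noindent 2. For a fixed irrational $\alpha\in K$ the group is $S_n$ for
all large $n$. Indeed, Chebotarev's theorem gives an unramified prime
$\p$ of $K$, above some $p\in(n/2,n)$, at which $\alpha$ is integral with
residue outside ${\mathbb F}_p$. Then $\ord_\p\Delta_n^{(\alpha)}=p$ is
odd.

\noindent 3. The values $\alpha=-1,\ldots,-n$ must be left out, since
they make $0$ a root. So must $n=4$ in Theorem \ref{mt2}(b), which has
infinitely many reducible specializations \cite[Remark 1]{hw}.

\noindent 4. We do not know how to remove the height restriction from
Theorem \ref{mt} unconditionally. Theorem \ref{mt2} is ineffective,
because it uses the Hajir--Wong theorem. Both theorems depend on the
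classification of finite simple groups, through \cite{ls}.

\noindent 5. The proof has two main ingredients. Proposition
\ref{energy} excludes factors of large degree. It is in the spirit of
Gallagher's larger sieve \cite{gal}, and uses regularized logarithmic
energies as in Favre--Rivera-Letelier \cite{frl}. Proposition \ref{small}
excludes factors of small degree by means of the classical associated
polynomials. An auxiliary polynomial and a differential equation also
play a part in Deng's work \cite{deng} on Legendre polynomials.

\section{A criterion for the Galois group to contain $A_n$}

We fix a number field $K$ of degree $d$. Throughout, $n$ is large and
$\alpha\in K-\{-1,\ldots,-n\}$. The meaning of ``large,'' and all implied
constants, may depend on $K$ and on parameters declared to be fixed, but
never on $\alpha$. Likewise $o(1)$ tends to $0$ as $n\to\infty$,
uniformly in $\alpha$. No bound on $H(\alpha)$ is assumed until the proof
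of Theorem \ref{mt}.

\subsection{Size and spacing of the roots}

Put
$$f(x)=f_n(x)=(-1)^nn!\La=\sum_{i=0}^n(-1)^{n-i}\binom ni
(\alpha+i+1)\cdots(\alpha+n)\,x^i$$
and $P=(\alpha+1)\cdots(\alpha+n)\neq0$. We use the classical relations
\begin{gather}
xf''+(\alpha+1-x)f'+nf=0,\label{ode}\\
f_{i+1}=(x-\alpha-2i-1)f_i-i(\alpha+i)f_{i-1},\label{rec}\\
xf_n'=nf_n+n(\alpha+n)f_{n-1}.\label{der}
\end{gather}
Let $U_i$ be the solution of (\ref{rec}), for $i\geq1$, with $U_0=0$ and
$U_1=1$, and put $U=U_n$. By induction,
$U_nf_{n-1}-U_{n-1}f_n=\prod_{i=1}^{n-1}i(\alpha+i)$. With (\ref{der})
this gives
\begin{equation}\label{cas}
\xi f'(\xi)U(\xi)=n!\,P\qquad\text{whenever }f(\xi)=0.
\end{equation}
In particular the roots of $f$ are simple and non-zero. Let $\Omega$ be
the set of roots, $K'=K(\Omega)$, and $G={\rm Gal}(K'/K)$.

For a place $w$ of $K'$, let $|\cdot|_w$ extend the usual real or
$p$-adic absolute value of $\Q$, and let $\nu_w=[K'_w:\Q_w]/[K':\Q]$. The
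product formula reads $\sum_w\nu_w\log|\beta|_w=0$ for $\beta\neq0$. Put
$$R_w=\begin{cases}\max(1,|\alpha|_w)&w\text{ finite},\\
\max(n,|\alpha|_w)&w\text{ infinite},\end{cases}
\qquad\Lambda=\sum_w\nu_w\log R_w.$$
Thus $\max(h(\alpha),\log n)\leq\Lambda\leq h(\alpha)+\log n$. Finally,
let $\epsilon_w=1/7$ if $w$ is infinite, $\epsilon_w=p^{-1/(p-1)}$ if $w$
lies above a prime $p\leq n$, and $\epsilon_w=1$ otherwise.

\begin{lemma}\label{roots}
Let $\xi\neq\eta$ be roots of $f$.
\begin{enumerate}
\item[i)] For finite $w$, $|\xi|_w\leq R_w$ and $|U(\xi)|_w\leq
R_w^{(n-1)/2}$.
\item[ii)] For infinite $w$, $|\xi|_w\leq6R_w$ and
$|U(\xi)|_w\leq(100nR_w)^{(n-1)/2}$.
\item[iii)] For every $w$, $|\xi-\eta|_w\geq\epsilon_w|\xi|_w/R_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the symmetric tridiagonal matrix with diagonal
$1,3,\ldots,2n-1$ and off-diagonal entries $\sqrt{i(\alpha+i)}$, $1\leq
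i<n$. By (\ref{rec}), $f(x+\alpha)$ is the characteristic polynomial of
$J$, and $U(x+\alpha)$ is that of $J$ with its first row and column
removed. Estimating eigenvalues by rows, we find that every root $\gamma$
of $f$ or $U$ satisfies $|\gamma-\alpha|_w\leq\sqrt{R_w}$ for finite $w$,
and $|\gamma-\alpha|_w\leq2n+2\sqrt{2nR_w}\leq5\sqrt{nR_w}$ for infinite
$w$. This gives i) and ii).

For iii), put $\beta_i=\xi^{i-1}f^{(i)}(\xi)/f'(\xi)$, so that
$\beta_0=0$ and $\beta_1=1$. Differentiating (\ref{ode}) $i$ times gives
$$\beta_{i+2}=-(\alpha+1+i-\xi)\beta_{i+1}-(n-i)\xi\beta_i
\qquad(0\leq i\leq n-2).$$
Hence $|\beta_i|_w\leq R_w^{i-1}$ for finite $w$. For infinite $w$ the
two coefficients are bounded by $6R_w$ and $6R_w^2$, so
$|\beta_i|_w\leq(7R_w)^{i-1}$. Writing $\eta=\xi(1+y)$, we get from
Taylor's formula
$$\sum_{i=2}^n\frac{\beta_iy^{i-1}}{i!}=-1.$$
Suppose $|y|_w<\epsilon_w/R_w$. For finite $w$ every term has absolute
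value less than $1$, because $|i!|_w\geq\epsilon_w^{i-1}$ for $i\leq n$.
For infinite $w$ the sum has absolute value at most $e-2<1$. Both are
impossible.
\end{proof}

\subsection{Distribution of a set of roots}

For finite $w$ and $\rho>0$, let
$$C_w(\rho)=\{\xi\in\Omega:|\xi|_w<\rho\},\qquad C_w=C_w(1).$$
We show that, on average over $w$, any set of roots takes nearly its
proportional share of these discs.

\begin{proposition}\label{energy}
Let $S\subset\Omega$ have $k$ elements. For $Y\subset\Omega$ put
$\mu(Y)=|S\cap Y|-k|Y|/n$. Then
$$\sum_{w\ {\rm finite}}\nu_w\int_0^1\mu(C_w(\rho))^2\,\frac{d\rho}\rho
\leq3k\Lambda.$$
\end{proposition}

\begin{proof}
Write $\mu_\xi=\mu(\{\xi\})$, so that $\sum\mu_\xi=0$ and
$\sum\mu_\xi^2\leq k$. Put $D_w(\xi,\eta)=|\xi-\eta|_w$ for
$\xi\neq\eta$. Let $D_w(\xi,\xi)$ be $\epsilon_w|\xi|_w/R_w$ for finite
$w$, and half of this for infinite $w$. Define
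$$E_w=-\sum_{\xi,\eta\in\Omega}\mu_\xi\mu_\eta\log D_w(\xi,\eta).$$
By the product formula, only the diagonal terms survive summation over
$w$, and
\begin{equation}\label{total}
\sum_w\nu_wE_w=\Big(\Lambda+\sum_{p\leq n}\frac{\log p}{p-1}+\log14\Big)
\sum_\xi\mu_\xi^2\leq3k\Lambda.
\end{equation}

Let $w$ be infinite. Spread the mass $\mu_\xi$ uniformly over the circle
with center $\xi$ and radius $D_w(\xi,\xi)$. These circles have disjoint
interiors by Lemma \ref{roots} iii), so $E_w$ is the logarithmic energy
of the resulting signed measure. That measure has total mass zero, whence
$E_w\geq0$ \cite[Lemma I.1.8]{st}.

Let $w$ be finite. By Lemma \ref{roots} iii), $D_w$ satisfies the
ultrametric inequality even when some of its arguments coincide. So
$D_w(\xi,\eta)<\rho$ is an equivalence relation on the set of $\xi$ with
$D_w(\xi,\xi)<\rho$, and it involves no other roots. Since
$\sum\mu_\xi=0$, for $Z\geq1$ larger than all values of $D_w$ we have
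$$E_w=\sum_{\xi,\eta}\mu_\xi\mu_\eta\int_{D_w(\xi,\eta)}^Z\frac{d\rho}\rho
=\int_0^Z\sum_Y\mu(Y)^2\,\frac{d\rho}\rho,$$
where $Y$ runs over the equivalence classes at level $\rho$. If
$C_w(\rho)$ is not empty, it is one of these classes, because
$D_w(\xi,\xi)\leq|\xi|_w$. The result now follows from (\ref{total}).
\end{proof}

\subsection{Inertia at large primes}

The letter $\p$ denotes a prime of $K$, and $p$ the rational prime below
it. We call $\p$ {\em large} if $p>n$ and {\em small} otherwise. We say
that $\p$ divides $\beta\in K^*$ if $\ord_\p\beta>0$, and we put
$$\lambda_\p(\beta)=\frac{\log N\p}d\max(0,\ord_\p\beta)
=\sum_{w|\p}\nu_w\log^+\frac1{|\beta|_w}.$$
Thus $\sum_\p\lambda_\p(\beta)\leq h(\beta)$ and
$\sum_{\p|p}\lambda_\p(p)=\log p$. For a set $\cQ$ of primes, put
$$\lambda(\cQ)=\sum_{\p\in\cQ}\max_{1\leq j\leq n}\lambda_\p(\alpha+j).$$
A large prime divides at most one of $\alpha+1,\ldots,\alpha+n$. The next
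lemma is the arithmetic counterpart of the description of the branch
points $\alpha=-j$ in \cite{hw}.

\begin{lemma}\label{inertia}
Let $\p$ be large, with $V=\ord_\p(\alpha+j)>0$ for some $1\leq j\leq n$,
and let $w|\p$. Then $C_w$ consists of $j$ roots, each of absolute value
$|\alpha+j|_w^{1/j}$. There is $\sigma_w\in G$ which fixes every root
outside $C_w$ and permutes $C_w$ in cycles of length $j/\gcd(j,V)$.
\end{lemma}

\begin{proof}
The coefficient of $x^i$ in $f$ has order $V$ at $\p$ for $i<j$, and
order $0$ for $i\geq j$. The Newton Polygon gives the first assertion and
shows that the other roots are units. As $p\nmid|G|$, the inertia group
at $w$ is tame, hence cyclic, say of order $e$ with generator $\sigma_w$.
There is a primitive $e$th root of unity $\zeta$ in the residue field
such that $\sigma_w^a(\xi)/\xi$ reduces to $\zeta^{a\,\ord_w\xi}$. By
Lemma \ref{roots} iii), two roots whose quotient reduces to $1$ are
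equal. So $\sigma_w^a$ fixes $\xi$ if and only if $e$ divides
$a\,\ord_w\xi$. Finally, $\ord_w\xi$ is $eV/j$ on $C_w$ and $0$
elsewhere.
\end{proof}

Let $I$ be the set of integers in $(n/6,n/3)$.

\begin{lemma}\label{share}
Let $S,k,\mu$ be as in Proposition \ref{energy}, with $k\geq1$, and let
$\theta>0$. Let $\cQ$ be a set of large primes, each dividing $\alpha+j$
for some $j\in I$. If $|\mu(C_w)|\geq\theta k|C_w|/n$ for all $w$ above
$\cQ$, then
$$\theta^2k\,\lambda(\cQ)\leq18n\Lambda.$$
\end{lemma}

\begin{proof}
Let $\p\in\cQ$ divide $\alpha+j$. For $w|\p$ we have $C_w(\rho)=C_w$ when
$|\alpha+j|_w^{1/j}<\rho\leq1$. So the places above $\p$ contribute at
least
$$\frac{\lambda_\p(\alpha+j)}j\Big(\frac{\theta kj}n\Big)^2
\geq\frac{\theta^2k^2}{6n}\lambda_\p(\alpha+j)$$
to the sum in Proposition \ref{energy}.
\end{proof}

\subsection{The criterion}

\begin{definition}
Let $M\geq1$ be an integer. A set $S\subset\Omega$ is {\em $M$-stable} if
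it is preserved by each element of $G$ whose order has no prime factor
$\leq6M$. An element of $G$ is {\em $M$-admissible} if the size of its
support lies in $I$ and it has at most $M$ non-trivial cycles, all of the
same length.
\end{definition}

Note that the orbits of $G$ are $M$-stable.

\begin{proposition}\label{crit}
Fix $M$. Suppose that
\begin{enumerate}
\item[i)] $G$ is transitive,
\item[ii)] no $M$-stable set has size in $[n/(6M),n/2]$,
\item[iii)] $M$-admissible elements exist, and the sizes of their
supports have no common prime factor.
\end{enumerate}
Then $G$ contains $A_n$.
\end{proposition}

\begin{proof}
Suppose $G$ has a system of blocks of size $b$, with $1<b<n$. If there
were at most $6M$ blocks, each would be $M$-stable, contrary to ii). So
$b<n/(6M)$. Let $\tau$ be $M$-admissible. Its non-trivial cycles are
longer than $n/(6M)$. A block containing a fixed point of $\tau$ is
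preserved by $\tau$, and so contains no moved point. Thus $b$ divides the
size of the support of every such $\tau$, contrary to iii). Hence $G$ is
primitive.

Liebeck and Saxl \cite[Theorem 2]{ls} show that if a primitive group $G$
of degree $n$ has a non-identity element moving fewer than $n/3$ points,
then $A_u^s\leq G\leq S_u\wr S_s$, acting on the $n=\binom ul^s$ ordered
$s$-tuples of $l$-subsets of a set of size $u$. Here $s\geq1$ and $1\leq
l\leq u/2$. Join two tuples if they differ by the exchange of one element
in one coordinate. This gives a connected $G$-invariant graph of valency
$sl(u-l)$. Some fixed point of $\tau$ is adjacent to a moved point, and
hence to the whole cycle through it. So $slu>n/(6M)$. But $2^{sl}\leq n$,
and $u\leq2\sqrt n$ unless $s=l=1$. As $n$ is large, $s=l=1$, and $G$
contains $A_n$.
\end{proof}

\section{Factors of small degree}

We begin with some estimates for the prime divisors of $P$. If $\cT$ is a
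set of primes with $\sum_{\p\in\cT}\log N\p\leq Y$, where $Y\geq3$, then
\begin{equation}\label{few}
|\cT|\ll\frac Y{\log Y},\qquad
\sum_{\p\in\cT}\frac{\lambda_\p(p)}{p-1}\leq\log Y+O(1).
\end{equation}
Both bounds follow on treating $p\leq Y$ and $p>Y$ separately.

Call $\p$ {\em linear} if $\alpha$ is integral at $\p$ and congruent
modulo $\p$ to a rational integer. Every prime dividing some $\alpha+j$
is linear. Put
$$\Theta=\sum_{\p\text{ small, linear}}\frac{\lambda_\p(p)}{p-1}
\leq\log n+O(1).$$

\begin{lemma}\label{theta}
We have $\Theta=(\log n)/[\Q(\alpha):\Q]+o(\Lambda)$.
\end{lemma}

\begin{proof}
The value of $\Theta$ does not change when $K$ is replaced by
$F=\Q(\alpha)$, which is one of finitely many fields. Let
$\varphi\in\Z[x]$ be the primitive minimal polynomial of $\alpha$, and
let $D$ be the product of its leading coefficient and its discriminant.
Then $\log|D|\ll\Lambda$, so by (\ref{few}) the primes dividing $D$
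account for $O(\log\Lambda)$. By Dedekind's theorem, any other prime of
$F$ is unramified, and is linear exactly when it has degree one. It
remains to apply Mertens' theorem for $F$, by which the sum of $(\log
p)/(p-1)$ over the primes of degree one with $p\leq n$ is $\log n+O(1)$.
\end{proof}

For $1\leq j\leq n$, put
$$T_j=\sum_\p\lambda_\p(\alpha+j),\qquad
\ell_j=\sum_{\p\text{ large}}\lambda_\p(\alpha+j).$$
To compare the two we use a well-known device of Erd\H os. For each
linear $\p$, choose $j_\p\in[1,n]$ for which $\ord_\p(\alpha+j_\p)$ is
greatest. Then
\begin{equation}\label{erd}
\lambda_\p(\alpha+j)\leq\ord_p(j-j_\p)\,\lambda_\p(p)\qquad(j\neq j_\p).
\end{equation}

\begin{lemma}\label{mass}
There is a set $\cE\subset[1,n]$ of size $O(n/\log n)$ such that
\begin{enumerate}
\item[i)] $T_j\leq\Lambda+\log2$ for all $j$, and
$T_j\geq\Lambda-\log\log n$ for $j\notin\cE$,
\item[ii)] for any arithmetic progression $\cP\subset[1,n]$ with a fixed
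common difference $Q$,
$$\sum_{j\in\cP-\cE}(T_j-\ell_j)\leq|\cP|\,\Theta+O(n).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The product formula gives
$$T_j=\sum_{w\text{ finite}}\nu_w\log R_w
+\sum_{w\text{ infinite}}\nu_w\log|\alpha+j|_w.$$
Let $w$ be infinite. Then $|\alpha+j|_w\leq2R_w$. The inequality
$|\alpha+j|_w<R_w/\log n$ forces $R_w<2n$, so for each of the $d$
embeddings of $K$ it holds for only $O(n/\log n)$ values of $j$. Let
$\cE$ consist of these values and of the $j_\p$ for small linear $\p$.
Then i) holds.

If $p\nmid Q$, a residue class modulo $p^a$ contains at most
$|\cP|/p^a+1$ members of $\cP$. Hence
$$\sum_{j\in\cP,\ j\neq j_\p}\ord_p(j-j_\p)
\leq\frac{|\cP|}{p-1}+\frac{\log n}{\log p}.$$
If $p|Q$, the same sum is at most $\ord_p(n!)\leq n$. Summing (\ref{erd})
over the small linear primes, and using $\pi(n)\log n\ll n$, we obtain
ii).
\end{proof}

The constant term of a factor of small degree turns out to have many
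prime divisors.

\begin{proposition}\label{small}
Let $g\in K[x]$ be a monic factor of $f$ of degree $k$, where $1\leq
k\leq(\log n)^2$. Let $\cT$ be the set of linear primes dividing $g(0)$.
Then
\begin{equation}\label{half}
\lambda(\cT)\geq n\Big(\frac{\Lambda-\log n}2+\frac{\log n}d
-o(\Lambda)\Big).
\end{equation}
Consequently $k\Lambda\gg n\log n$.
\end{proposition}

\begin{proof}
Let $\xi$ be a root of $g$, and let $w$ lie above a linear prime
$\p\notin\cT$. The roots of $g$ are integral at $w$ and their product is
a unit, so $\xi$ is a unit. We claim that $f'(\xi)$ is a unit as well.
The reduction of $f$ has fewer than $p$ non-zero roots, counted with
multiplicity. This is clear if $p>n$. If $p\leq n$, then $\p$ divides
$\alpha+j$ for some $j\in(n-p,n]$, and $x^j$ divides the reduction. Now
at a non-zero root of multiplicity $e$ with $2\leq e<p$, the first term
of (\ref{ode}) would vanish to order exactly $e-2$, and the other two to
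higher order. This proves the claim.

By (\ref{cas}), then, $|U(\xi)|_w=|n!P|_w$ at all such $w$. We apply the
product formula to $U(\xi)\neq0$, using Lemma \ref{roots} at the
remaining places, and get
\begin{equation}\label{outside}
\sum_{\p\text{ linear},\ \p\notin\cT}\lambda_\p(n!P)
\leq\frac n2(\Lambda+\log n)+O(n).
\end{equation}
On the other hand, $\ord_p(n!)=n/(p-1)+O(\log n/\log p)$ for $p\leq n$.
So Lemmas \ref{theta} and \ref{mass} give
\begin{equation}\label{all}
\sum_{\p\text{ linear}}\lambda_\p(n!P)=n\Theta+O(n)+\sum_{j=1}^nT_j
\geq n\Big(\frac{\log n}d+\Lambda-o(\Lambda)\Big).
\end{equation}
By Lemma \ref{roots}, $h(g(0))\leq k(\Lambda+\log6)$. Thus (\ref{few})
applies to $\cT$ with $Y=dk(\Lambda+\log6)\ll\Lambda^3$. Since
$\prod_{j\neq j_\p}(j-j_\p)$ divides $n!$, it follows from (\ref{erd})
that
$$\sum_{\p\in\cT}\lambda_\p(n!P)
\leq\lambda(\cT)+2n\sum_{\p\in\cT}\frac{\lambda_\p(p)}{p-1}
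=\lambda(\cT)+o(n\Lambda).$$
Together with (\ref{outside}) and (\ref{all}), this proves (\ref{half}).

The right side of (\ref{half}) is at least $(1/(2d)-o(1))n\Lambda$, while
each prime contributes at most $\Lambda+\log2$ to the left side. Hence
$n\ll|\cT|\ll Y/\log Y$, and $Y\gg n\log n$.
\end{proof}

\section{Proof of Theorem \ref{mt}}

We first deal with the case in which many large primes occur in $P$ to a
bounded power. For an integer $r\geq100$, let
$$\cP_r=\{j\in I:j\equiv1\pmod{r!}\},$$
and let $\cQ_r$ be the set of large primes $\p$ with
$0<\ord_\p(\alpha+j)\leq r$ for some $j\in\cP_r$.

\begin{lemma}\label{key}
Fix $r\geq100$, and suppose that $\lambda(\cQ_r)\geq|\cP_r|\Lambda/10$.
Then either $G$ contains $A_n$, or $f$ has a non-constant factor over $K$
of degree $O(1)$.
\end{lemma}

\begin{proof}
For $w$ above $\cQ_r$, Lemma \ref{inertia} shows that $\sigma_w$ is a
$j$-cycle with $j\in\cP_r$. A $1$-stable set $S$ therefore either
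contains $C_w$ or misses it. If its size $k$ satisfies $1\leq k\leq n/2$,
then Lemma \ref{share} applies with $\theta=1$ and gives
$k\leq180n/|\cP_r|\ll1$. If $f$ is reducible, we take for $S$ a smallest
orbit, and we are done.

If $f$ is irreducible, we have conditions i) and ii) of Proposition
\ref{crit} with $M=1$. The $\sigma_w$ are $1$-admissible, and by Lemma
\ref{mass} i) they have at least $|\cP_r|/11$ different lengths. A prime
$q\leq r$ divides no member of $\cP_r$, and a prime $q>r$ divides at most
$|\cP_r|/100+1$ of them. So iii) holds too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt}]
It suffices to show that $G$ contains $A_n$. The constant $c$ will be
chosen after the constants $M$, $r$, $k_0$ below, which depend only on
$K$, and $n_0$ will be chosen last. The hypothesis gives
$\Lambda\leq2cn\log n$. Thus, by Proposition \ref{small}, for any fixed
$k_0$ we can choose $c$ so small that
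\begin{equation}\label{nosmall}
f\text{ has no factor over }K\text{ with degree in }[1,k_0].
\end{equation}
Put $B=d(\Lambda+\log2)/\log n$, so that $B\leq3dcn$. By Lemma \ref{mass}
i),
$$\ord_\p(\alpha+j)\leq B\qquad(\p\text{ large},\ 1\leq j\leq n).$$

Call $j\in[1,n]$ {\em good} if $\ell_j\geq\Lambda/2$. If $j\notin\cE$ is
not good, then $T_j-\ell_j\geq\Lambda/3$. So by Lemma \ref{mass} ii) with
$Q=1$, the number of $j$ which are not good is $O(n/\log n+n/B)$. For
$2\leq B\leq n$ this is at most $C_1n/\log B$, where $C_1$ depends only
on $K$.

There is an absolute $c_0>0$ such that, for large $y$ and $2\leq z\leq
y$, the interval $(y,2y)$ contains at least $6c_0y/\log z$ integers with
no prime factor $\leq z$. For $z$ up to a small fixed power of $y$, this
follows from the fundamental lemma of the sieve \cite[Theorem 2.5]{hr}.
For larger $z$ it is enough to count primes. We now fix an integer $M$
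such that
$$c_0\Big(\sum_{m\leq M,\ m\text{ prime}}\frac1m-\frac12\Big)\geq C_1+1,$$
and require $c$ to be small enough that $B\leq n/(6M)$. There are three
cases.

\medskip\noindent{\em Case 1: $B\geq6M$.} For a prime $m\leq M$ and
$6M\leq z\leq B$, let $\cA_m(z)$ be the set of $j=mt\in I$ such that the
integer $t$ has no prime factor $\leq z$. These sets are disjoint as $m$
varies, and $|\cA_m(z)|\geq c_0n/(m\log z)$. By the choice of $M$, for
every prime $m_0$,
\begin{equation}\label{many}
\bigcup_{m\neq m_0}\cA_m(z)\text{ contains at least }n/\log z
\text{ good integers.}
\end{equation}
Suppose $j=mt\in\cA_m(z)$, and let $w$ lie above a large prime $\p$ with
$V=\ord_\p(\alpha+j)>0$. By Lemma \ref{inertia}, $\tau_w=\sigma_w^m$
fixes the roots outside $C_w$ and permutes $C_w$ in cycles of length
$t/\gcd(t,V)$. This length exceeds $1$, because $V\leq B\leq n/(6M)<t$,
and hence it exceeds $z$. If $z=B$, it equals $t$.

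We claim that every $M$-stable set $S$ of size $k\leq n/2$ has $k\ll1$.
We may assume that $k\geq6M$. Take $z=\min(k,B)$. Each $\tau_w$ as above
preserves $S$. If $z=k$, then $S\cap C_w$ is empty, and if $z=B$, it is a
union of cycles of length $t$. In both cases
$$|S\cap C_w|/|C_w|\in m^{-1}\Z.$$
Put $\kappa=k/n\in(0,1/2]$. A point at distance less than $\kappa/M^2$
from $\kappa$ lies in $(0,1)$, and two fractions in $(0,1)$ with distinct
prime denominators $\leq M$ differ by at least $1/M^2$. So the distance
from $\kappa$ to $m^{-1}\Z$ is at least $\kappa/M^2$ for all primes
$m\leq M$, with at most one exception $m_0$. Let $\cQ$ be the set of
large primes dividing $\alpha+j$ for some good $j$ in (\ref{many}). Then
$\lambda(\cQ)\geq n\Lambda/(2\log z)$, and Lemma \ref{share} with
$\theta=M^{-2}$ gives
$$k\leq36M^4\log z\leq36M^4\log k.$$
This proves the claim.

The claim and (\ref{nosmall}) give conditions i) and ii) of Proposition
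\ref{crit}. For iii), take $z=B$. Each good $j\in\bigcup_m\cA_m(B)$ is
the size of the support of an $M$-admissible element $\tau_w$. Suppose a
prime $q$ divides all these $j$. By (\ref{many}) with $m_0=q$, at least
$n/\log B$ of them have the form $mt$ with $q|t$. But then $q>B$, and $q$
has fewer than $n/B$ multiples up to $n$. This contradiction proves iii),
so $G$ contains $A_n$.

\medskip\noindent{\em Case 2: $B<6M$, and either $\alpha\notin\Q$ or
$\Lambda\geq\frac32\log n$.} By Lemma \ref{theta},
$\Theta\leq(2/3+o(1))\Lambda$. Take $r=\max(100,6M)$. No large prime
divides any $\alpha+j$ to a power above $r$, so Lemma \ref{mass} gives
$$\lambda(\cQ_r)=\sum_{j\in\cP_r}\ell_j
\geq|\cP_r|(\Lambda-\Theta-o(\Lambda))
\geq\Big(\frac13-o(1)\Big)|\cP_r|\Lambda.$$
We conclude by Lemma \ref{key} and (\ref{nosmall}).

\medskip\noindent{\em Case 3: $\alpha\in\Q$ and $\Lambda<\frac32\log n$.}
The group $G$ has index at most $d$ in the Galois group over $\Q$, and
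$A_n$ has no proper subgroup of index less than $n$. So we may assume
that $K=\Q$. Write $\alpha=a/b$ in lowest terms with $b\geq1$. Then
$\Lambda=\log\max(|a|,nb)$, so $b<\sqrt n$ and $0<|a+jb|<2n^{3/2}$ for
$1\leq j\leq n$.

Let $p\in(3n/4,n-2)$ be prime. Then $p\nmid b$, and $p^2$ divides none of
these $a+jb$. Also, $p$ divides $\binom ni$ exactly when $n-p<i<p$.
Choose $j\in[1,p]$ with $p|a+jb$. The descending part of the $p$-adic
Newton Polygon of $f$ has corners
$$(0,1),\ (p,0)\quad\text{if }j>n-p,\qquad
(0,2),\ (j,1),\ (j+p,0)\quad\text{if }j\leq n-p.$$
In the second case $j<p/3$. Thus, for $w|p$, exactly $p$ roots have
absolute value $p^{-1/p}$, and no other root has absolute value in
$[p^{-2/p},1)$. These $p$ roots are conjugate over $\Q_p$. In particular
$p$ divides $|G|$.

Suppose $G$ has an orbit $S$ of size $k\leq n/2$. It contains none of
these $p$ roots. So $\mu(C_w(\rho))$ is constant on each of the intervals
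$(p^{-2/p},p^{-1/p})$ and $(p^{-1/p},1)$, and its two values differ by
$kp/n$. One of them exceeds $k/3$ in absolute value. Proposition
\ref{energy} now gives
$$\frac{k^2}9\sum_{3n/4<p<n-2}\frac{\log p}p\leq3k\Lambda,$$
whence $k\ll\log n$. Then $k\Lambda\ll(\log n)^2$, contrary to
Proposition \ref{small}. So $G$ is transitive. It contains a $p$-cycle
with $n/2<p<n-2$, and therefore, as in \cite{coleman} and \cite{hajir},
it contains $A_n$ by Jordan's theorem.
\end{proof}

\section{Proof of Theorem \ref{mt2}}

Beyond the range of Theorem \ref{mt}, the same arguments show that an
exceptional pair forces many of the $\alpha+j$ to be divisible by high
powers. Given $r$, let $\q_j$ be the product of the ideals
$\p^{\ord_\p(\alpha+j)}$ over the large primes with
$\ord_\p(\alpha+j)>r$, and put $q_j=(\log N\q_j)/d$. The ideals
$\q_1,\ldots,\q_n$ are pairwise coprime, and $q_j\leq\Lambda+\log2$.

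\begin{lemma}\label{powers}
Fix $r\geq100$. There are $\delta>0$ and $n_1$ such that every
exceptional pair with $n\geq n_1$ satisfies $h(\alpha)>cn\log n$, and has
$q_j\geq h(\alpha)/4$ for at least $\delta n$ values of $j$.
\end{lemma}

\begin{proof}
The first assertion is Theorem \ref{mt}. It implies that $\log
n=o(\Lambda)$, so $\Theta=o(\Lambda)$. By Lemma \ref{mass},
$$\lambda(\cQ_r)+\sum_{j\in\cP_r}q_j=\sum_{j\in\cP_r}\ell_j
\geq(1-o(1))|\cP_r|\Lambda.$$
If the hypothesis of Lemma \ref{key} fails, the average of $q_j$ over
$\cP_r$ is therefore at least $(9/10-o(1))\Lambda$.

If that hypothesis holds, then $f$ has a monic factor $g$ of degree $k$
with $1\leq k\ll1$, and (\ref{half}) gives
$\lambda(\cT)\geq(1/2-o(1))n\Lambda$. The small primes contribute at most
$d\pi(n)(\Lambda+\log2)=o(n\Lambda)$ to $\lambda(\cT)$. Let $\p\in\cT$ be
large, with $V=\ord_\p(\alpha+j)>0$, and let $w|\p$. Some root of $g$
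lies in $C_w$, and its cycle under $\sigma_w$ consists of roots of $g$.
So $j/\gcd(j,V)\leq k$, and $V>r$ unless $j\leq rk$. The indices $j\leq
rk$ contribute $O(\Lambda)$. Hence the average of $q_j$ over $[1,n]$ is
at least $(1/2-o(1))\Lambda$.

In both cases $q_j$ has average at least $(1/2-o(1))\Lambda$ over a set
of $\gg n$ indices. As $q_j\leq\Lambda+\log2$, at least a quarter of
these indices have $q_j\geq\Lambda/4\geq h(\alpha)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mt2}]
Fix $r\geq100$. By the Hajir--Wong theorem, there are only finitely many
exceptional pairs with $n$ below any given bound. So we may assume that
$n$ is large and that Lemma \ref{powers} applies.

(a) For each $\alpha$ to be counted, choose such an exceptional pair
$(n,\alpha)$ and nine indices $j$ with $q_j\geq h(\alpha)/4$. The nine
pairs $(j,\q_j)$ determine $\alpha$. Indeed, suppose they also arise from
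$\alpha'\neq\alpha$, and put $h=\max(h(\alpha),h(\alpha'))$. Then
$\ord_\p(\alpha-\alpha')\geq\ord_\p\q_j$ for every $\p|\q_j$. Summing
over the nine indices, we get
$$\tfrac94h\leq\sum q_j\leq h(\alpha-\alpha')\leq2h+\log2,$$
which is false since $h>cn\log n$.

If $H(\alpha)\leq X$, then $j\leq n\ll\log X$ and $N\q_j\leq(2nX)^d\ll
X^{2d}$. The sum of $N\q^{-1/r}$ over the ideals $\q$ in which every
prime factor has exponent greater than $r$ is a convergent Euler product.
So $O(Y^{1/r})$ such ideals have norm at most $Y$. The number of $\alpha$
is therefore $O((X^{2d/r}\log X)^9)$, and it suffices to take
$r>18d/\varepsilon$.

(b) We use the following consequence of the $abc$ conjecture
\cite[Theorem 5]{gr}. If $F$ is an integral binary form without repeated
factors and $\varepsilon>0$, then for coprime integers $u,v$ with
$F(u,v)\neq0$, the product of the primes dividing $F(u,v)$ is
$\gg_{F,\varepsilon}\max(|u|,|v|)^{\deg F-2-\varepsilon}$.

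Take $r=100$, write $\alpha=a/b$ in lowest terms with $b\geq1$, and put
$H=H(\alpha)$. Among the $\delta n$ indices of Lemma \ref{powers} we can
find $j_1<\cdots<j_9$ with $j_9-j_1\ll1$. The form
$F(u,v)=\prod_{i=1}^9(u+(j_i-j_1)v)$ then belongs to a fixed finite set.
Take $u=a+j_1b$ and $v=b$, so that $\max(|u|,|v|)\geq H/(2n)$. Each
factor $a+j_ib$ of $F(u,v)$ is at most $2nH$ in absolute value. It has a
divisor of size at least $H^{1/4}$ in which every prime factor has
exponent above $100$. Thus the product of its prime divisors is at most
$2nH^{1-0.99/4}$. With $\varepsilon=0.1$ we obtain
$$(H/(2n))^{6.9}\ll(2n)^9H^{6.8}.$$
Hence $H\ll n^{159}$. For large $n$ this contradicts $H>n^{cn}$.
\end{proof}

\end{document}
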